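# Vizing's conjecture holds for almost every graph, and within a factor 0.72 for all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vizing conjectured that γ(G□H) ≥ γ(G)γ(H) for all graphs G and H. We prove that almost every graph H satisfies this inequality for every G. The same holds for almost every d-regular graph when d is large. We also prove the inequality whenever both factors have domination number at least 30 times their fractional domination number. Finally, we show that γ(G□H) ≥ 0.7214 γ(G)γ(H) for all graphs, improving the best previous constant 2/3.

## 1. Introduction

Graphs are finite, simple and nonempty. We write γ for the domination number. A *packing* is a set of vertices with pairwise disjoint closed neighbourhoods, and ρ is the maximum size of a packing. The *fractional domination number* γ_f is the minimum total weight of a nonnegative vertex weighting in which every closed neighbourhood has weight at least 1.

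A graph H *satisfies Vizing's conjecture* [16] if γ(G□H) ≥ γ(G)γ(H) for every graph G. Previous work has followed two main directions.

**The exact inequality.** The conjecture is known for several structured classes. These include:

- the graphs of Barcalkin and German [4];
- graphs with γ = ρ (Jacobson and Kinch [12]) or γ = γ_f (Fisher [10]);
- chordal graphs (Aharoni and Szabó [1]);
- graphs with γ ≤ 3 (Sun [15]; see also [6]).

Contractor and Krop [9] proved the inequality for almost all *pairs* of graphs, under a restriction on their orders. To my knowledge, it was not known that a typical graph satisfies it against every second factor.

**Universal bounds.** Clark and Suen [8] proved γ(G□H) ≥ ½γ(G)γ(H). Suen and Tarr [14] added the term ½min{γ(G),γ(H)}, and Zerbib [17] replaced the minimum by the maximum. Brešar [7] proved the bound ⅓(2γ(G)−ρ(G))γ(H). In 2026, Steiner [13] raised the universal constant to 0.5643. Aliabadi and Krop [2] then raised it to 2/3, and showed that their system of inequalities gives no more.

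We obtain new results in both directions.

**Theorem 1.** *A graph H satisfies Vizing's conjecture if any one of the following holds.*

*(a) H has diameter at most 2 and γ(H) ≥ 30γ_f(H).*

*(b) Every set of at most 70 vertices of H lies in a closed neighbourhood.*

*(c) H is d-regular on n vertices, all adjacency eigenvalues except the first have absolute value at most 3√d, and γ(H) ≥ 50n/d.*

**Corollary 2.** *Almost every graph satisfies Vizing's conjecture. More precisely, with probability tending to 1 as n → ∞, the conjecture is satisfied by*

- *the binomial random graph with any edge probability p ≥ n^(−1/71);*
- *the random d-regular graph, for each sufficiently large fixed d.*

*It is also satisfied by all sufficiently large Paley graphs.*

**Theorem 3.** *If γ(G) ≥ 30γ_f(G) and γ(H) ≥ 30γ_f(H), then γ(G□H) ≥ γ(G)γ(H).*

Thus every counterexample has a factor whose integrality gap γ/γ_f is less than 30.

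**Theorem 4.** *For all graphs G and H,*

$$\gamma(G\square H)\ \ge\ \frac{97+3\sqrt{69}}{169}\,\gamma(G)\gamma(H)\ >\ 0.7214\,\gamma(G)\gamma(H).$$

We also prove

$$\gamma(G\square H)\ \ge\ \tfrac12\bigl(\gamma(G)+\rho(G)\bigr)\gamma(H). \tag{1}$$

Since ρ ≥ 1 and the factors can be exchanged, (1) contains Zerbib's theorem.

The full conjecture is not settled here, and the constants 30, 50 and 70 are not optimized.

The main new tool is Lemma 7. A dominating set of G□H has at least γ(H) vertices above each closed neighbourhood N[z] of G. The lemma lets us remove the neighbourhoods of a packing from the Clark–Suen argument, at a cost controlled by the *excess* over γ(H). There is no loss when there is no excess, which makes exact results possible.

## 2. Preliminaries

We write N(·) and N[·] for open and closed neighbourhoods. For a vertex set S, let γ(S) be the least number of vertices of the ambient graph needed to dominate S.

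A *star* is a set of at least two vertices, one of which is adjacent to all the others. The non-isolated vertices of any graph can be partitioned into stars: take the components of an inclusion-minimal set of edges covering them.

A vertex set is *2-limited* if every closed neighbourhood contains at most two of its vertices. Let L₂(G) be the maximum size of such a set. Clearly ρ(G) ≤ γ(G) and L₂(G) ≤ 2γ(G).

The first bound below comes from [7, 13]. The second is a variant of a lemma of Steiner [13].

**Lemma 5.** *For S ⊆ V(G),*

$$\gamma(S)\le \frac{|S|}2+\frac{\rho(G)}2,\qquad \gamma(S)\le\frac{|S|}3+\frac{L_2(G)}6+\frac{\rho(G)}2 .$$

*Proof.* Repeatedly remove two vertices lying in one closed neighbourhood, using one dominating vertex each time. What remains is a packing, which gives the first bound.

For the second, remove triples in the same way until the remainder Z is 2-limited. Then γ(S) ≤ (|S|−|Z|)/3 + (|Z|+ρ(G))/2. ∎

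Throughout, V_G and V_H are the vertex sets, k = γ(G), ℓ = γ(H), and D is a minimum dominating set of G□H. Put

$$D(X,Y)=|D\cap(X\times Y)|,\qquad D^g=\{h:(g,h)\in D\}.$$

For T ⊆ V_H, let A_T be the projection of D ∩ (V_G×T) to V_G, and let U_T = V_G ∖ N[A_T]. Then

$$k\le D(V_G,T)+\gamma(U_T). \tag{2}$$

If g ∈ U_T and h ∈ T, then (g,h) is not dominated from within V_G×{h}. Hence

$$g\in U_T\ \Longrightarrow\ \text{every vertex of }T\text{ has a neighbour in }D^g. \tag{3}$$

A *cell partition* of Y ⊆ V_H is a partition into γ(Y) sets, called cells, each contained in a closed neighbourhood. The next lemma is the counting argument of Clark and Suen [8], in the form used in [2].

**Lemma 6.** *Let I ⊆ V_H, and let T₁,…,T_s be a cell partition of Y = V_H ∖ N[I]. Then s ≥ ℓ−|I|, and for every X ⊆ V_G,*

$$\sum_{i=1}^s|U_{T_i}\cap X|\le D(X,V_H\setminus I).$$

*Proof.* The first claim holds because I dominates N[I].

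Suppose g belongs to exactly j of the sets U_{T_i}. No vertex of I has a neighbour in Y, so by (3) the set D^g ∖ I dominates the corresponding j cells. Adding one vertex for each other cell dominates Y. Thus s ≤ |D^g ∖ I| + s − j, so j ≤ |D^g ∖ I|. Sum over g ∈ X. ∎

## 3. Removing a packing

For z ∈ V_G define

$$e_z=D(N[z],V_H)-\ell,\qquad b_z(h)=D(N(z),\{h\}),\qquad R_z=\{h:b_z(h)>0\}.$$

Split R_z as follows.

- Fix a partition 𝒮_z of the non-isolated vertices of H[R_z] into stars.
- Let J_z consist of the isolated vertices of H[R_z] that lie in N[D^z].
- Let Λ_z consist of the other isolated vertices of H[R_z].

For T ⊆ V_H, and with t⁺ = max(t,0), put

$$\varepsilon_z(T)=\sum_{h\in T\cap R_z}(b_z(h)-1)+|T\cap(R_z\setminus\Lambda_z)|+(|T\cap\Lambda_z|-1)^+. \tag{4}$$

Equivalently, 1+ε_z(T) equals D(N(z),T) if T meets Λ_z, and equals D(N(z),T)+1 otherwise.

**Lemma 7.** *For every z ∈ V_G,*

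$$e_z\ \ge\ \sum_{h\in R_z}(b_z(h)-1)+\sum_{S\in\mathcal S_z}(|S|-1)+|J_z|+\bigl(|\Lambda_z|-\gamma(\Lambda_z)\bigr). \tag{5}$$

*If P is a packing of G and W = V_G ∖ N[P], then for every T ⊆ V_H,*

$$k\ \le\ |P|+\sum_{z\in P}\varepsilon_z(T)+D(W,T)+\gamma(U_T\cap W). \tag{6}$$

*Proof.* If h ∉ N[D^z], then (z,h) is dominated from N(z)×{h}, so h ∈ R_z. Therefore H is dominated by D^z, one centre of each star in 𝒮_z, and a set dominating Λ_z. This gives

$$\ell\le |D^z|+|\mathcal S_z|+\gamma(\Lambda_z).$$

On the other hand,

$$D(N[z],V_H)=|D^z|+|R_z|+\sum_{h\in R_z}(b_z(h)-1).$$

Subtracting gives (5).

For (6), consider the union of three sets:

- A_T ∖ P;
- {z ∈ P : T ∩ Λ_z = ∅};
- a minimum set dominating U_T ∩ W.

Its size is at most the right side of (6). We show that it dominates G.

It dominates W, because no vertex of W has a neighbour in P. It dominates N[z] whenever z ∈ P and T ∩ Λ_z = ∅.

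Now let z ∈ P, h ∈ T ∩ Λ_z and g ∈ N[z]. By the definition of Λ_z, the set D has no vertex in N[z]×N(h). So (g,h) is dominated by some (g′,h) ∈ D with g′ ∈ N[g]. We have g′ ≠ z because h ∉ D^z. We have g′ ∉ P∖{z} because g ∈ N[z] ∩ N[g′]. Hence g′ ∈ A_T ∖ P, and g is dominated. ∎

## 4. The exact inequality

### 4.1 A criterion

We apply Lemma 7 to a random set T.

**Proposition 8.** *Let ℓ = γ(H). Suppose there is a random set T ⊆ V_H such that*

*(i) any two vertices of T are at distance at most 2 in H;*

*(ii) Pr(h ∈ T) ≤ 1/(3ℓ) for every h;*

*(iii) Pr(T ⊆ N[S]) ≤ 2|S|/(3ℓ) for every S ⊆ V_H with |S| < 3ℓ/4.*

*Then H satisfies Vizing's conjecture.*

*Proof.* Let G be any graph, and let B = {g : |D^g| ≥ 3ℓ/4}. Partition the non-isolated vertices of G[B] into stars. Among the isolated vertices of G[B], choose a maximal family of disjoint pairs, each having a common neighbour in G. Let P be the set of remaining vertices of B.

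Then P is a packing, and no vertex of P has a neighbour in B. With W = V_G ∖ N[P], we have B ∩ W = B ∖ P. The stars and pairs show that γ(B∩W) ≤ |B∩W|/2. We now take expectations in (6).

Fix z ∈ P. In Λ_z choose a maximal family of disjoint pairs of vertices at distance at most 2. If it has ν pairs, then ν ≤ |Λ_z|−γ(Λ_z). By (i), T contains at most one unpaired vertex of Λ_z. So the last term of (4) is at most the number of paired vertices in T.

Every star satisfies |S| ≤ 2(|S|−1). Hence (ii) and (5) give

$$\mathbb E\,\varepsilon_z(T)\le\frac1{3\ell}\Bigl(\sum_{h\in R_z}(b_z(h)-1)+\sum_{S\in\mathcal S_z}|S|+|J_z|+2\nu\Bigr)\le\frac{2e_z}{3\ell}.$$

Since e_z ≥ 0, it follows that 1 + 𝔼ε_z(T) ≤ D(N[z],V_H)/ℓ.

Next, (ii) gives 𝔼D(W,T) ≤ D(W,V_H)/(3ℓ). By (3), (iii) and the definition of B,

$$\mathbb E\,\gamma(U_T\cap W)\le\sum_{g\in W\cap B}\frac12+\sum_{g\in W\setminus B}\Pr(T\subseteq N[D^g])\le\sum_{g\in W}\frac{2|D^g|}{3\ell}.$$

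Substituting these bounds in (6),

$$k\le\frac1\ell\Bigl(\sum_{z\in P}D(N[z],V_H)+D(W,V_H)\Bigr)=\frac{|D|}{\ell}.\qquad∎$$

### 4.2 Constructing the random set

The first lemma is standard randomized rounding.

**Lemma 9.** *Suppose γ_f(H) ≤ ℓ/R with R ≥ 4, and put K = exp(R/4−1). Every M ⊆ V_H with |M| ≤ Kℓ/R has γ(M) ≤ ℓ/4. Consequently, every set of fewer than 3ℓ/4 vertices leaves more than Kℓ/R vertices undominated.*

*Proof.* Let φ be an optimal fractional dominating function and let w = R/4−1. Select each vertex h independently with probability min(1,wφ(h)). Each vertex remains undominated with probability at most exp(−w) = 1/K. Adding the undominated vertices of M gives

$$\gamma(M)\le w\ell/R+|M|/K\le\ell/4.$$

The last claim follows from ℓ ≤ |S| + γ(V_H ∖ N[S]). ∎

**Lemma 10.** *Suppose every set of fewer than 3ℓ/4 vertices of H leaves at least 10ℓ vertices undominated. Then there is a random set T satisfying (ii) and*

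$$\Pr(T\subseteq N[S])\le\frac{5|S|}{12\ell}\qquad\text{whenever }|S|<3\ell/4 .$$

*Proof.* Let u(i) be the least number of vertices left undominated by a set of at most i vertices. Put a = ⌊ℓ/3⌋, b = ⌈3ℓ/4⌉ and w = u(a)/(5ℓ). Then w ≥ 2 and b−a ≥ 5ℓ/12. So some i with a ≤ i < b satisfies

$$u(i)-u(i+1)\le \frac{u(a)}{b-a}\le 12w.$$

Let M be the set left undominated by a set attaining u(i). Then |M| ≥ 10ℓ. Every closed neighbourhood contains at most u(i)−u(i+1) ≤ 12w vertices of M.

Form T by selecting each vertex of H independently with probability 1/(5ℓ), and adding one independent uniformly random vertex of M. Then Pr(h ∈ T) ≤ 1/(5ℓ)+1/(10ℓ), which gives (ii).

If ℓ/3 ≤ |S| < 3ℓ/4, then S leaves at least 10ℓ vertices undominated, so

$$\Pr(T\subseteq N[S])\le e^{-2}<\frac5{36}\le\frac{5|S|}{12\ell}.$$

If |S| < ℓ/3, then S leaves at least u(a) = 5ℓw vertices undominated. Using both parts of T and w ≥ 2,

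$$\Pr(T\subseteq N[S])\le e^{-w}\cdot\frac{12w|S|}{10\ell}\le\frac{12}{5e^{2}}\cdot\frac{|S|}{\ell}\le\frac{5|S|}{12\ell}.\qquad∎$$

### 4.3 Proof of Theorem 1

**(a)** Apply Lemma 9 with R = 30. Here K/R = exp(6.5)/30 > 10, so Lemma 10 supplies a random set satisfying (ii) and (iii). Condition (i) is automatic in diameter at most 2.

**(b)** Graphs with ℓ ≤ 3 satisfy the conjecture [15, 6], so assume ℓ ≥ 4. Let |S| < 3ℓ/4 and M = V_H ∖ N[S]. Then ℓ ≤ |S| + ⌈|M|/70⌉, so

$$|M|>70(\ell-|S|-1)\ge70\lfloor \ell/4\rfloor\ge10\ell .$$

The hypothesis also implies that H has diameter at most 2. Apply Lemma 10 and Proposition 8.

**(c)** Put R = ℓd/n ≥ 50 and K = exp(R/4−1). For R ≥ 50 we have

$$36R(R+3)\le K. \tag{7}$$

Indeed, at R = 50 this reads 95400 ≤ exp(11.5), and K/(R(R+3)) is increasing from there on.

Since γ_f(H) ≤ n/d = ℓ/R, Lemma 9 applies. For the empty set it gives d > K ≥ 12R. Hence j = ⌊d/(3R)⌋ satisfies j−1 ≥ d/(6R).

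Choose a uniformly random vertex v. Let T consist of j independent uniformly random neighbours of v. Condition (i) holds. By regularity, Pr(h ∈ T) ≤ j/n ≤ 1/(3ℓ), which is (ii).

To check (iii), let |S| < 3ℓ/4 and put

$$y=|N[S]|/n,\qquad \mu=1-y,\qquad \theta=|N(v)\cap N[S]|/d.$$

Lemma 9 gives dμ > K. Also y ≤ 2d|S|/n = 2R|S|/ℓ.

We have 𝔼θ = y. Applying the eigenvalue bound to the indicator vector of N[S] minus its mean gives Var θ ≤ 9yμ/d. By Chebyshev's inequality,

$$\Pr(\theta>1-\mu/2)\le \frac{36y}{d\mu}.$$

When θ ≤ 1−μ/2,

$$\theta^j\le\theta e^{-(j-1)\mu/2}\le\frac{2\theta}{(j-1)\mu}\le\frac{12R\theta}{d\mu}.$$

Together with (7), these bounds give

$$\Pr(T\subseteq N[S])=\mathbb E\,\theta^j\le\frac{(36+12R)y}{K}\le\frac{24R(R+3)}{K}\cdot\frac{|S|}\ell\le\frac{2|S|}{3\ell}.$$

Proposition 8 completes the proof. ∎

### 4.4 Proof of Corollary 2

In the binomial random graph, the probability that some 70 vertices have no common neighbour is at most

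$$n^{70}(1-p^{70})^{n-70}.$$

This tends to zero for p ≥ n^(−1/71), so (b) applies. It also applies to Paley graphs: for each fixed t, any t vertices of a sufficiently large Paley graph have a common neighbour [5].

Now fix a large d. With probability tending to 1, a random d-regular graph has the following two properties.

- All its eigenvalues except the first have absolute value at most 2√(d−1)+1 (Friedman [11]).
- Its domination number is at least c₀n(log d)/d, where c₀ > 0 is an absolute constant (Alon and Wormald [3]).

For sufficiently large d, part (c) applies. ∎

### 4.5 Proof of Theorem 3

Suppose |D| < kℓ, and let B = {g : |D^g| ≥ 3ℓ/4}. Then |B| < 4k/3. Lemma 9, applied to G with R = 30, gives γ(B) ≤ k/4.

As in (a), Lemma 10 applies to H. Take its random set T. By (2),

$$k\le D(V_G,T)+\gamma(B)+|U_T\setminus B|.$$

Taking expectations and using (3),

$$k\le\frac{|D|}{3\ell}+\frac k4+\frac{5|D|}{12\ell}=\frac{3|D|}{4\ell}+\frac k4<k,$$

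a contradiction. ∎

## 5. The universal bound

We prove two families of inequalities. Both use an idea of Aliabadi and Krop [2]: partition only V_H ∖ N[I] into cells, and count the layers at the vertices of I separately.

### 5.1 Removing packings from both factors

Let P be a maximum packing of G and let P′ be any packing of H. Put

$$r=|P|=\rho(G),\quad r'=|P'|,\quad W=V_G\setminus N[P],\quad W'=V_H\setminus N[P'].$$

For z ∈ P, let m_z be the number of stars of 𝒮_z contained in W′.

Make the symmetric definitions for z′ ∈ P′. That is, let R′_{z′} = {g : D({g},N(z′)) > 0}, fix a star partition of the non-isolated vertices of G[R′_{z′}], and let m′_{z′} count its stars contained in W. Put

$$m=\sum_{z\in P}m_z,\qquad m'=\sum_{z'\in P'}m'_{z'}.$$

**Proposition 11.** *Let 0 ≤ α ≤ 1, and suppose that γ(S) ≤ α|S| + f for all S ⊆ V_G. Then*

$$(1+\alpha)|D|\ \ge\ k\ell+\alpha(r\ell+kr'-2rr')-(\ell-r')f+(1-\alpha)(m'-m). \tag{8}$$

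*Proof.* Write ε(T) for the sum of ε_z(T) over z ∈ P.

*Step 1: cells.* By Lemma 6, we can choose ℓ−r′ cells T_i from a cell partition of W′. Sum (6) over these cells. The hypothesis and Lemma 6 give

$$(\ell-r')(k-r-f)\le\sum_i\varepsilon(T_i)+D(W,W')+\alpha D(W,V_H\setminus P'). \tag{9}$$

*Step 2: vertices of P′.* Let z′ ∈ P′ and X = R′_{z′} ∩ W. By (3), U_{\{z′\}} ∩ W ⊆ X. Also |X| ≤ D(W,N(z′)).

The stars inside X give γ(X) ≤ |X|−m′_{z′}, and Lemma 5 gives γ(X) ≤ (|X|+r)/2. Adding these with weights 1−α and 2α,

$$(1+\alpha)\gamma(X)\le D(W,N(z'))+\alpha r-(1-\alpha)m'_{z'}.$$

Multiply (6) for T = {z′} by 1+α, and sum over z′ ∈ P′:

$$\begin{aligned}(1+\alpha)r'(k-r)\le{}&(1+\alpha)\sum_{z'\in P'}\varepsilon(\{z'\})+(1+\alpha)D(W,P')\\&+D(W,N[P']\setminus P')+\alpha rr'-(1-\alpha)m'.\end{aligned} \tag{10}$$

*Step 3: the error terms.* We claim that for every z ∈ P,

$$\sum_i\varepsilon_z(T_i)+(1+\alpha)\sum_{z'\in P'}\varepsilon_z(\{z'\})\le(1+\alpha)e_z+(1-\alpha)m_z. \tag{11}$$

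Define a weight ω on V_H to be 1+α on P′, 1 on the chosen cells, and 0 elsewhere. By (4), the left side of (11) equals

$$\sum_{h\in R_z}\omega(h)(b_z(h)-1)+\sum_{S\in\mathcal S_z}\omega(S)+\omega(J_z)+\sum_i(|T_i\cap\Lambda_z|-1)^+ .$$

Compare this term by term with (5).

- The first and third terms are at most 1+α times the corresponding terms of (5).
- The last term is at most |Λ_z|−γ(Λ_z), since the cells are disjoint and each is dominated by one vertex.
- A star S not contained in W′ contains a vertex of N[P′]∖P′, which has weight 0. So ω(S) ≤ (1+α)(|S|−1).
- A star S ⊆ W′ has ω(S) ≤ |S| ≤ (1+α)(|S|−1) + (1−α).

This proves (11).

*Step 4: summation.* Add (9) and (10). Every vertex of D ∩ (W×V_H) receives coefficient 1+α. Moreover,

$$D(W,V_H)+\sum_{z\in P}e_z=|D|-r\ell.$$

Using (11), we obtain

$$(\ell-r')(k-r-f)+(1+\alpha)r'(k-r)\le(1+\alpha)(|D|-r\ell)+\alpha rr'+(1-\alpha)(m-m').$$

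This rearranges to (8). ∎

Taking P′ = ∅, α = 1 and f = 0 proves (1).

From now on let P′ be a maximum packing too, and normalize:

$$c=\frac{|D|}{k\ell},\quad x=\frac{\rho(G)}k,\quad y=\frac{\rho(H)}\ell,\quad u=\frac{L_2(G)}k,\quad v=\frac{L_2(H)}\ell .$$

Exchanging G and H, while keeping the same star partitions, exchanges m and m′. So the last term of (8) cancels when we add the two versions. The two bounds of Lemma 5, with α = 1/2 and α = 1/3, then give

$$6c\ \ge\ 4+x+y-2xy, \tag{12}$$

$$16c\ \ge\ 12+x+y-2xy-(1-y)u-(1-x)v. \tag{13}$$

### 5.2 Using a large 2-limited set

Inequality (13) weakens as u and v grow. The next inequality compensates for this.

**Proposition 12.** *We have 8c ≥ 6 − 3x − u + (2−x)v.*

*Proof.* Write q(T) = D(V_G,T), and put

$$k_2=k-\frac{\rho(G)}2,\qquad k_3=k-\frac{\rho(G)}2-\frac{L_2(G)}6>0 .$$

By (3), |U_{\{h\}}| ≤ q(N(h)) for each h ∈ V_H. So (2) and Lemma 5 give

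$$q(h)+\tfrac12q(N(h))\ge k_2,\qquad q(h)+\tfrac13q(N(h))\ge k_3. \tag{14}$$

Let Z be a maximum 2-limited set of H. The graph H[Z] consists of isolated vertices and disjoint edges. Let I contain all the isolated vertices and one endpoint of each edge, chosen uniformly and independently. The size of I is constant.

Sum (2) over a cell partition of V_H ∖ N[I]. Lemmas 5 and 6 give

$$(\ell-|I|)k_3\le q(V_H\setminus N[I])+\tfrac13q(V_H\setminus I).$$

Put ω(h) = Pr(h ∈ N[I]) + ⅓Pr(h ∈ I). Taking expectations,

$$\tfrac43|D|\ge(\ell-|I|)k_3+\sum_h\omega(h)q(h). \tag{15}$$

For h ∈ Z, take the following consequences of (14):

$$\begin{aligned}\tfrac43q(h)+\tfrac12q(N(h))&\ge k_3+\tfrac13k_2&&\text{if }h\text{ is isolated in }H[Z],\\ \tfrac56q(h)+\tfrac13q(N(h))&\ge\tfrac12k_3+\tfrac13k_2&&\text{otherwise.}\end{aligned}$$

Sum these over Z. The right sides add up to |I|k₃ + |Z|k₂/3. On the left, the coefficient of each q(h) is at most ω(h), by the following cases.

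- If h is isolated in H[Z], its coefficient is 4/3 = ω(h).
- If h lies on an edge of H[Z], its coefficient is 5/6 + 1/3 = 7/6 = ω(h).
- If h ∉ Z is adjacent to an isolated vertex of H[Z], then ω(h) = 1. Its coefficient is at most 1, since it has at most two neighbours in Z.
- Any other h ∉ Z has zero, one or two neighbours in Z. Its coefficient is then 0, 1/3 or 2/3, while ω(h) is at least 0, 1/2 or 3/4, respectively.

Thus (15) gives (4/3)|D| ≥ ℓk₃ + L₂(H)k₂/3. Multiplying by 6/(kℓ) finishes the proof. ∎

### 5.3 Proof of Theorem 4

Add Proposition 12 to its version with G and H exchanged:

$$16c\ge12-3(x+y)+(1-y)u+(1-x)v .$$

Averaging this with (13) eliminates u and v:

$$16c\ge12-x-y-xy. \tag{16}$$

Let σ = x+y. If σ ≥ 1, then max(x,y) ≥ 1/2, and (1) or its symmetric version gives c ≥ 3/4.

Otherwise, use xy ≤ σ²/4 in (12) and (16):

$$c\ \ge\ \max\left\{\frac{4+\sigma-\sigma^2/2}{6},\ \frac{12-\sigma-\sigma^2/4}{16}\right\}.$$

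On [0,1] the first function increases and the second decreases. They agree when 13σ²−44σ+16 = 0, that is, at σ = (22−2√69)/13. Their common value there is (97+3√69)/169. ∎
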